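# Exact limits of quantum Otto engines powered only by q-deformation, and a deformation that overcomes them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum Otto cycle in which only the deformation parameter $q$ of an oscillator is varied. For the symmetric $q$-oscillator, we prove that the positive-work domain is a single interval, and that the efficiency vanishes at both of its ends. For $T_h/T_c\ge 50$, we find the exact supremum of the work over the frequency and both deformations. It equals the maximum work of a two-level engine, an identity that fails for nearly equal temperatures. Even with frequency control, this oscillator cannot approach the Carnot efficiency unless its work vanishes. We then remove these limits by using a two-parameter $(p,q)$-oscillator, again varying only $q$. As the fixed parameter $p$ decreases to one, the maximum work diverges as $(T_h-T_c)\ln(1/\ln p)$, and the efficiency at maximum work tends to the Carnot value.

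## I. INTRODUCTION

A quantum heat engine converts part of the heat flowing between two reservoirs into work by means of a quantized working substance [1]. Its Otto cycle is well understood when the work strokes rescale all energy gaps by a common factor [2,3]. Ozaydin, Müstecaplıoğlu and Hakioğlu [4] proposed an engine outside this class, in which an oscillator keeps its frequency and changes only its deformation parameter $q$. They located the positive-work domain and the optimal deformations numerically for selected parameters. They also reported that the efficiency approaches the Carnot limit at the edge of that domain, where the work vanishes. Their proposal raises three questions. When exactly does the engine run? How much work can it deliver? Can a change of $q$ alone give near-Carnot efficiency together with large work?

Deformed oscillators go back to Arik and Coon [5]. The symmetric version used in Ref. [4] is due to Biedenharn and Macfarlane [6], and a two-parameter version to Chakrabarti and Jagannathan [7]. Related thermal machines have been studied with Kerr oscillators [8] and $q$-deformed Pöschl–Teller potentials [9]. A truncated $(p,q)$-oscillator was recently used in a measurement-driven engine [10].

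General results are available in two directions. Sonkar and Johal [11] bounded the Otto efficiency for arbitrary spectra, provided that the cold populations majorize the hot ones. We will see that this assumption fails throughout the engine regime of Ref. [4]. Allahverdyan and co-workers [12,13] showed that a freely designed spectrum, with one highly degenerate excited level, approaches the Carnot efficiency at maximum work (see also Ref. [14]). A deformed oscillator offers much less freedom, since one parameter moves all its levels.

We answer the three questions analytically, without truncating the spectrum. Section II describes the oscillators and Sec. III the cycle. Section IV derives the operating window, the maximum work and the work–efficiency trade-off of the symmetric oscillator, and then constructs an engine that exceeds these limits. Section V compares the results with earlier work, and Sec. VI concludes.

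## II. WORKING SYSTEM: DEFORMED OSCILLATORS

We set $\hbar$ and Boltzmann's constant to one. The algebra $\hat a\hat a^\dagger-q\,\hat a^\dagger\hat a=p^{\hat N}$ has number states with $\hat a^\dagger\hat a|n\rangle=[n]|n\rangle$, where $[n]=(p^n-q^n)/(p-q)$. The Hamiltonian $\hat H=\frac{\omega}{2}(\hat a\hat a^\dagger+\hat a^\dagger\hat a)$ has eigenvalues

$$E_n=\frac{\omega}{2}\big([n]+[n+1]\big)=\omega\left(\tfrac12+\varepsilon_n\right),\qquad \varepsilon_0=0. \tag{1}$$

The *symmetric oscillator* of Ref. [4] has $p=1/q$. With $q=e^{-r}$ and $r\ge0$, its gaps are

$$\varepsilon_n-\varepsilon_{n-1}=\cosh nr. \tag{2}$$

We denote the first gap by $k=\cosh r=(q+q^{-1})/2$.

In the *fixed-$p$ oscillator*, $p>1$ is a constant of the working substance and $0<q<1$. Its levels are

$$\varepsilon_n=\frac{1+q}{2(p-q)}\,(1-q^n)+\frac{1+p}{2(p-q)}\,(p^n-1). \tag{3}$$

Both spectra are strictly increasing. Both have a finite partition function $Z=\sum_ne^{-\omega\varepsilon_n/T}$ at every temperature.

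## III. QUANTUM OTTO CYCLE

The oscillator thermalizes at $T_h$ with deformation $q_A$ and levels $E_n(A)$, and at $T_c<T_h$ with deformation $q_C$ and levels $E_n(C)$. The two adiabatic strokes preserve the Gibbs populations $P_n^h$ and $P_n^c$. We write $R=T_h/T_c$ and $\eta_{\rm Carnot}=1-1/R$. The gaps in thermal units are

$$u_n=\frac{E_n(A)-E_{n-1}(A)}{T_h},\qquad v_n=\frac{E_n(C)-E_{n-1}(C)}{T_c}.$$

Define the tails $F_n=\sum_{j\ge n}P_j^h$ and $G_n=\sum_{j\ge n}P_j^c$, and let $M_n=F_n-G_n$. Summation by parts, as in Ref. [11], gives the absorbed and rejected heats

$$\begin{aligned}Q_{\rm in}&=\sum_nE_n(A)(P^h_n-P^c_n)=T_h\sum_{n\ge1}u_nM_n,\\ Q_{\rm out}&=\sum_nE_n(C)(P^h_n-P^c_n)=T_c\sum_{n\ge1}v_nM_n.\end{aligned} \tag{4}$$

The work is $W=Q_{\rm in}-Q_{\rm out}$ and the efficiency is $\eta=W/Q_{\rm in}$. The entropy production is

$$\frac{Q_{\rm out}}{T_c}-\frac{Q_{\rm in}}{T_h}=\sum_n(P_n^h-P_n^c)\ln\frac{P^h_n}{P^c_n}\ge0. \tag{5}$$

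Hence $W>0$ implies $Q_{\rm in}>0$ and $\eta\le\eta_{\rm Carnot}$.

We will often use a standard *comparison rule*, valid for any two Gibbs distributions. If $u_n\le v_n$ for all $n$, then $P_n^h/P_n^c$ is nondecreasing. The difference $P_n^h-P_n^c$ therefore changes sign once, and $M_n>0$ for all $n\ge1$ unless the distributions coincide.

For the symmetric oscillator at fixed $\omega$,

$$W=\omega\sum_{n\ge1}g_nM_n,\qquad g_n=\cosh nr_A-\cosh nr_C. \tag{6}$$

Here Eq. (5) is strict, because $\cosh nr_A=R\cosh nr_C$ cannot hold for all $n$. The sums converge unless $r_C=0$ and $r_A\ge\omega/T_c$. In that case the compression costs infinite work, and $W=Q_{\rm in}=-\infty$. With this value allowed, $W$ and $Q_{\rm in}$ are continuous in $r_A$.

When $r_A>r_C$, the sequence $M_n$ changes sign at most once. More precisely, there is an integer $m\ge1$ such that

$$M_n>0\ \ (1\le n<m),\qquad M_n\le0\ \ (n\ge m),\qquad M_n<0\ \ (n\text{ large}). \tag{7}$$

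To see this, note that $u_n/v_n$ increases strictly to infinity. Thus $P_n^h/P_n^c$ is unimodal and tends to zero, and $P_n^h\ge P_n^c$ holds exactly on a finite interval $i\le n\le j$. Now $M_0=0$ and $M_{n+1}-M_n=P_n^c-P_n^h$. So $M_n$ rises up to $n=i$, does not rise between $i$ and $j+1$, and then rises strictly to its limit zero. This proves Eq. (7).

## IV. RESULTS

### A. Exact operating window

**Result 1.** *For the symmetric oscillator, fix any $\omega>0$, $T_h>T_c$ and $q_C\in(0,1]$. There are three thresholds*

$$Rk_C-\sqrt{R^2k_C^2-1}\equiv q_0<q_{\rm out}<q_{\rm in}<q_W<q_C \tag{8}$$

*that determine the mode of operation:*

| Range of $q_A$ | $W$ | $Q_{\rm in}$ | $Q_{\rm out}$ | Mode |
|---|---|---|---|---|
| $q_C<q_A\le1$ | $-$ | $+$ | $+$ | accelerator |
| $q_W<q_A<q_C$ | $+$ | $+$ | $+$ | engine |
| $q_{\rm in}<q_A<q_W$ | $-$ | $+$ | $+$ | accelerator |
| $q_{\rm out}<q_A<q_{\rm in}$ | $-$ | $-$ | $+$ | heater |
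| $0<q_A<q_{\rm out}$ | $-$ | $-$ | $-$ | refrigerator |

*The efficiency tends to zero at both ends of the engine window. A sufficient condition for $W>0$ is*

$$r_C<r_A<v_1,\qquad 2(\cosh v_1-k_A)^2\ge(1+e^{u_1})\sinh v_1. \tag{9}$$

*Proof.* For $r_A\le r_C$, the comparison rule gives $M_n>0$ for all $n\geq1$, which yields the first row. As $r_A$ decreases to $r_C$, the ratio $g_n/g_1$ tends to $n[n]_{q_C}$. By dominated convergence $W/g_1$ has a positive limit, so $W>0$ just above $r_C$. For $q_A\le q_0$, that is $k_A\ge Rk_C$, we have $u_n\ge v_n$ for all $n$. Then $W$, $Q_{\rm in}$ and $Q_{\rm out}$ are all negative.

We show that each has only one zero with $r_A>r_C$, by a sign-change argument familiar from total positivity [15]. Let $r'>r>r_C$ be two values of $r_A$, with $W(r)\le0$ and $W(r')$ finite. We have

$$g_n(r)=2\sinh\frac{n(r+r_C)}2\,\sinh\frac{n(r-r_C)}2 .$$

Since $x\coth x$ is increasing, the ratio $\rho_n=g_n(r')/g_n(r)$ increases with $n$. The comparison rule gives $M_n(r')<M_n(r)$. Using Eq. (7) at $r$,

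$$W(r')<\omega\sum_n\rho_n\,g_n(r)M_n(r)\le\rho_mW(r)\le0 .$$

The same argument applies to $Q_{\rm in}$, with $\cosh nr$ in place of $g_n$. The heat $Q_{\rm out}$ is strictly decreasing in $r_A$. This defines the three thresholds.

At $q_W$ the two heats are equal, so the strict form of Eq. (5) forces $Q_{\rm in}>0$. At $q_{\rm in}$ it forces $Q_{\rm out}>0$. This orders the thresholds. It also shows that $W=0$ and $Q_{\rm in}>0$ at both ends of the engine window, so $\eta\to0$ there.

For Eq. (9), convexity of $\cosh nr$ as a function of $k$ gives $g_n\le g_1n[n]_{q_A}$. Also $F_1>1/(1+e^{u_1})$, and the comparison rule gives $G_n\le e^{-nv_1}$. Therefore

$$\frac{W}{\omega g_1}>\frac1{1+e^{u_1}}-\sum_{n\geq 1}n[n]_{q_A}e^{-nv_1}=\frac1{1+e^{u_1}}-\frac{\sinh v_1}{2(\cosh v_1-k_A)^2}.\qquad\blacksquare$$

For $\omega=1$, $T_h=0.5$, $T_c=0.1$ and $q_C=1$, Eqs. (8) and (9) give $0.1010<q_W<0.1011$. This confirms the value $0.101$ found numerically in Ref. [4].

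### B. Maximum work from deformation alone

Let $f(u)=1/(1+e^u)$. The maximum work of a two-level Otto engine is $T_hw(R)$, where [2,12]

$$w(R)=\max_{0<u<v}\left(u-\frac vR\right)\big[f(u)-f(v)\big]. \tag{10}$$

This function increases with $R$ toward $w_\infty=\max_uuf(u)=0.27846\ldots$. The latter maximum lies at $u_*=1+w_\infty$.

**Result 2.** *For the symmetric oscillator, let $W_{\sup}$ be the supremum of $W$ over $q_A$, $q_C$ and the fixed frequency $\omega$. For all $R>1$,*

$$w(R)\le W_{\sup}/T_h\le\max\{w(R),\tfrac14\}. \tag{11}$$

*For $R\ge50$,*

$$W_{\sup}=T_h\,w(R), \tag{12}$$

*and the supremum is not attained. For $R$ sufficiently close to one, $W_{\sup}>T_hw(R)$.*

The proof uses a bound on the work released in the expansion stroke, which we derive in Sec. IV C. For $\kappa=k_A/k_C>1$,

$$\sum_n[E_n(A)-E_n(C)]P^h_n\le\mu T_h,\qquad \mu=\max\left\{\frac14,\ w_\infty\Big(1-\frac{0.9}{\kappa}\Big)\right\}. \tag{13}$$

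*Lower bound.* Fix $u<v<Ru$. Choose $k_A=T_hu/\omega$ and $k_C=T_cv/\omega$, and let $\omega\to0$. Since $k^n\le\cosh nr\le(2k)^n$, both populations of level $n\ge2$ are at most $\exp(-uk_C^{n-1})$. Its excitation energies are at most $\omega n(2k_A)^n$. As $k_A/k_C$ is fixed and $k_C\to\infty$, the total contribution of these levels vanishes. Thus $W/T_h\to(u-v/R)[f(u)-f(v)]$.

*Upper bound.* Suppose $W>0$. By Result 1, $\kappa>1$ and $u_1<v_1$.

First let $M_2\le0$. Equation (7) gives $W<\omega g_1M_1$. We have $F_1=f(u_1)+[1-f(u_1)]F_2$, and likewise for $G_1$ with $v_1$ and $G_2$. Since $F_2\le G_2$ and $f(u_1)>f(v_1)$, it follows that $M_1\le f(u_1)-f(v_1)$. As $\omega g_1=T_h(u_1-v_1/R)$, we obtain $W<T_hw(R)$.

Now let $M_2>0$. We claim that $u_1+u_2<v_1+v_2$. Otherwise $u_2>v_2$, and hence $u_n>v_n$ for all $n\ge2$. Each level $n\ge2$ would then have a hot Boltzmann weight no larger than its cold one, while level 1 has a larger hot weight. That would give $F_2<G_2$, a contradiction. By Eq. (2), the claim implies

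$$2k_A^2\le2k_A^2+k_A-1<R\,(2k_C^2+k_C-1)\le\tfrac94Rk_C^2 ,$$

so $\kappa<\sqrt{9R/8}$. The compression stroke costs positive work, so $W<\mu T_h$ by Eq. (13).

If $R\le50$, then $\kappa<7.5$ and $\mu=1/4$. If $R\ge50$, the trial point $u=u_*$, $v=2+\ln R$ in Eq. (10) gives

$$\frac{w(R)}{w_\infty}\ge1-\frac{v}{Ru_*}-\frac{e^{-v}}{f(u_*)}\ge1-\frac{0.79\ln R+2.2}{R}\ge1-\frac{0.75}{\sqrt R}>1-\frac{0.9}{\kappa}.$$

In every case, $W<T_h\max\{w(R),1/4\}$. Finally, the trial point $(u,v)=(1.35,5.7)$ gives $w(50)>1.236\times0.2025>1/4$. This proves Eqs. (11) and (12), and shows that the supremum in Eq. (12) is not attained.

*Nearly equal temperatures.* Let $R=1+\delta$. Take $q_C=1$ and $r_A=\sqrt\theta\,\omega/T_h$ with $0<\theta<1/9$, and let $\omega\to0$. The sums become integrals over $x=n\omega/T_h$. The level shift in units of $T_h$ becomes

$$D(x)=\frac{\sinh(\sqrt\theta x)}{\sqrt\theta}-x=\frac{\theta x^3}{6}+\frac{\theta^2x^5}{120}+\cdots .$$

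With averages taken over the density $e^{-x}$, we have $\langle D\rangle=\theta+\theta^2+O(\theta^3)$, $\operatorname{Var}D=19\theta^2+O(\theta^3)$ and $\langle D^3\rangle=O(\theta^3)$. Hence

$$\frac W{T_h}\to\frac{\langle De^{-D}\rangle}{\langle e^{-D}\rangle}-\frac{\theta}{R(R^2-\theta)}=3\delta\theta-19\theta^2+O\big((\delta+\theta)^3\big). \tag{14}$$

At $\theta=3\delta/38$, this equals $9\delta^2/76+O(\delta^3)$.

On the other hand, $\max_x(x/\cosh x)=0.6627\ldots<2/3$ implies $-f'(s)\le4/(9s^2)$. Therefore

$$w(R)\le\frac49\max_{u<v}\Big(u-\frac vR\Big)\Big(\frac1u-\frac1v\Big)=\frac49\big(1-R^{-1/2}\big)^2\le\frac{\delta^2}9 .$$

Since $9/76>1/9$, the last assertion follows. $\blacksquare$

### C. Bound on the expansion work

We now prove Eq. (13). The idea is to write the partition function as an integral over energy, and to assign each level an interval large enough to account for its contribution to the work.

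Put $r=r_A$, $k=k_A$, $z=\omega/T_h$ and $d_n=\varepsilon_n-n$, where $\varepsilon_n$ refers to the hot spectrum. The shifts $D_n=[E_n(A)-E_n(C)]/T_h$ satisfy

$$D_0=0,\qquad D_1=zk(1-1/\kappa),\qquad D_n\le zd_n .$$

The first values of $d_n$ are

$$d_1=k-1,\qquad d_2=2k^2+k-3,\qquad d_3=4k^3+2k^2-2k-4 .$$

Let $\Omega(\varepsilon)$ count the levels at or below $\varepsilon$, so that $Z_h=\int_0^\infty\Omega(\varepsilon)ze^{-z\varepsilon}d\varepsilon$. Choose nonnegative widths $s_n,t_n$, with $t_0=0$, such that

$$t_{n-1}+s_n\le\cosh nr\qquad(n\ge1). \tag{15}$$

Then the intervals $[\varepsilon_n-s_n,\varepsilon_n+t_n]$ do not overlap. Integrating over them gives

$$Z_h\ge\sum_{n\ge1}e^{-z\varepsilon_n}\psi_n(zs_n,zt_n),\qquad \psi_n(s,t)=n(e^s-1)+(n+1)(1-e^{-t}).$$

Equation (13) follows if the widths also satisfy

$$\mu\,\psi_n(zs_n,zt_n)\ge D_n\qquad(n\ge1). \tag{16}$$

**Estimates for $\psi_n$.** The following hold for $s,t\ge0$.

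(a) $\psi_n(s,s)\ge2\sqrt{n(n+1)}\,s$. Indeed, the derivative $ne^s+(n+1)e^{-s}$ is at least $2\sqrt{n(n+1)}$.

(b) $\psi_1(s,t)\ge s+2t$ if $2t^2\le s^2$. This follows from $e^s-1\ge s+s^2/2$ and $1-e^{-t}\ge t-t^2/2$.

(c) $\psi_1(s,3s/2)\ge3s$. By the arithmetic–geometric mean inequality, the derivative $e^s+3e^{-3s/2}$ is at least $5\cdot12^{-1/5}>3$.

(d) $\psi_2(s,2s)\ge6s$. The difference vanishes at $s=0$ and has derivative $2(y^3-3y^2+3)/y^2$, where $y=e^s$. Its only interior local minimum has $2.53<y<2.535$. There it exceeds $6.06-3/2.53^2-6\ln2.535>0$.

(e) $\psi_1(s,\gamma s)\ge(w_\infty^{-1}-2e^{-\gamma})s$ if $\gamma\ge2$. Write the left side as $\phi(s)=e^s+1-2e^{-\gamma s}$. For $s\ge1$, the claim follows from $e^s+1\ge s/w_\infty$. For $s<1$, consider $\chi=s\phi'-\phi$. Since $\chi'=s\phi''$ and $\phi''$ is increasing, $\chi$ is largest at an endpoint of $[0,1]$. We have $\chi(0)=0$ and $\chi(1)=2(\gamma+1)e^{-\gamma}-1<0$. Thus $\phi(s)/s$ is nonincreasing on $(0,1]$, which proves the claim.

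**Levels $n\ge3$.** Take $s_n=t_n=2d_n/\sqrt{n(n+1)}$. Estimate (a) gives Eq. (16). We show that

$$s_n\le h_n\equiv\frac{\cosh[(n+\frac12)r]}{2\cosh(r/2)}. \tag{17}$$

Since $h_{n-1}+h_n=\cosh nr$, this gives Eq. (15) for $n\ge4$.

The standard Chebyshev expansions about $k=1$ read

$$2h_n=\sum_{j=0}^nb_j,\qquad 2d_n=(2n+1)\sum_{j=1}^n\frac{b_j}{2j+1},\qquad b_j=\binom{n+j}{2j}(2k-2)^j .$$

For $n\ge3$ we have $\sqrt{n(n+1)}/(4n+2)\ge\sqrt3/7>1.73/7$. It therefore suffices to prove

$$1.73+\sum_{j\ge1}\Big(1.73-\frac7{2j+1}\Big)b_j\ge0. \tag{18}$$

Only the term $j=1$ is negative. Put $b_1=6\xi$ and $\nu=n(n+1)\ge12$. Then

$$b_2=\frac{b_1^2}{6}\Big(1-\frac2\nu\Big)\ge5\xi^2,\qquad b_3=\frac{b_1^3}{90}\Big(1-\frac2\nu\Big)\Big(1-\frac6\nu\Big)\ge\xi^3\ge2\xi^2-\xi .$$

So the left side of Eq. (18) is at least $1.73-4.35\xi+3.11\xi^2$, which has negative discriminant. This proves Eq. (17).

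**Levels 1 and 2.** We choose the widths as follows.

| Range | $s_1$ | $t_1$ | $s_2$ | $t_2$ |
|---|---|---|---|---|
| $1<k\le\frac{12}5$ | $k$ | $\max\{0,\frac{3k-4}2\}$ | $\sqrt{2/3}\,d_2$ | $\sqrt{2/3}\,d_2$ |
| $\frac{12}5<k\le4$ | $\frac43(k-1)$ | $2(k-1)$ | $\frac23d_2$ | $\frac43d_2$ |
| $k>4$ | $k$ | $\frac23k(k-1)$ | $\frac23d_2$ | $\frac43d_2$ |

Estimates (a) and (d) give $\psi_2\ge4zd_2$ in all rows. Estimates (b) and (c) give $\psi_1\ge4zd_1$ in the first two rows; in the first, (b) applies because $t_1\le2k/3$.

In the third row, (e) gives $\psi_1\ge zkK$ with $K=w_\infty^{-1}-2e^{-2(k-1)/3}$. There are three subcases.

- For $4<k\le5.5$, we have $K>3.3>4(1-1/k)$.
- For $5.5\le k\le7$, we have $K>3.49>4(1-1/k)$.
- For $k\ge7$, we have $2w_\infty e^{-2(k-1)/3}<0.1/k\le0.1/\kappa$. Hence $\mu K\ge(1-0.9/\kappa)(1-0.1/\kappa)\ge1-1/\kappa$.

This establishes Eq. (16) for all $n$.

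**The first three gaps.** It remains to check Eq. (15) for $n\le3$. For $n=1$, all rows have $s_1\le k$.

For $n=2$ in the first row, $\sqrt{2/3}<0.8165$ gives

$$\cosh2r-s_2\ge0.367k^2-0.8165k+1.4495>0 .$$

Subtracting $(3k-4)/2$ leaves $0.367k^2-2.3165k+3.4495$. This decreases on $[1,12/5]$ and exceeds $0.003$ at $k=12/5$. In the other two rows, $\cosh2r-s_2=\frac23k(k-1)+1$. This exceeds $t_1$ by $(2k^2-8k+9)/3>0$ and by $1$, respectively.

For $n=3$, we use $s_3=d_3/\sqrt3\le0.5774\,d_3$. In the first row,

$$\begin{aligned}\cosh3r-s_3-t_2&\ge1.6904k^3-2.7878k^2-2.6617k+4.7591\\&\ge2.2834k^2-6.4651k+4.7591>0 .\end{aligned}$$

The second step uses $k^3\ge3k^2-9k/4$, and the final quadratic has negative discriminant. In the other two rows,

$$\cosh3r-s_3-t_2\ge1.6904k^3-3.8215k^2-3.1786k+6.3096 .$$

This increases for $k\ge12/5$ and exceeds $0.03$ at $k=12/5$. The proof of Eq. (13) is complete. $\blacksquare$

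### D. Trade-off between work and efficiency

We next allow the frequency to vary together with the deformation.

**Result 3.** *Suppose that the hot and cold spectra both have positive, nondecreasing gaps. This includes symmetric oscillators with arbitrary $(\omega_A,q_A)$ and $(\omega_C,q_C)$. Whenever $W>0$,*

$$W<T_h\,\frac{\eta\,(\eta_{\rm Carnot}-\eta)}{1-\eta}\le\big(\sqrt{T_h}-\sqrt{T_c}\big)^2. \tag{19}$$

*The first bound is sharp at every $\eta\in(0,\eta_{\rm Carnot})$.*

*Proof.* Melbourne and Palafox-Castillo [16] proved that $\operatorname{Var}(\ln P_n)<1$ for every monotone log-concave probability distribution $P$ on the integers. Gibbs distributions with nondecreasing gaps belong to this class. For them the variance equals the heat capacity $C$, so $C<1$ at every temperature.

Along a family of Gibbs states with entropy $S$, we thus have $d\langle E\rangle/dS=T$ and $d\ln T/dS=1/C>1$. Let $T_A(S)$ and $T_C(S)$ be the temperatures along the two families, and put $\sigma=S_h-S_c$. A Gibbs state minimizes the energy at given entropy. Therefore $0<Q_{\rm in}\le\int_{S_c}^{S_h}T_A\,dS$, which forces $\sigma>0$, and

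$$Q_{\rm in}<T_h(1-e^{-\sigma}),\qquad Q_{\rm out}\ge\int_{S_c}^{S_h}T_C\,dS>T_c(e^{\sigma}-1).$$

Eliminating $\sigma$ gives $T_h/Q_{\rm in}-T_c/Q_{\rm out}>1$. Substituting $Q_{\rm out}=(1-\eta)Q_{\rm in}$ yields the first bound, and maximizing over $\eta$ yields the second. An undeformed oscillator with $\omega_C=(1-\eta)\omega_A\to0$ approaches the first bound. $\blacksquare$

### E. Carnot efficiency with unbounded work

Result 3 shows that a better engine needs gaps that decrease somewhere in the spectrum. The fixed-$p$ oscillator has this property when $p$ is close to one. By Eq. (3), many of its levels then collect near the excitation energy $\omega\Delta(q)$, where

$$\Delta(q)=\frac{1+q}{2(1-q)} .$$

Changing $q$ moves this whole group of levels. Let $\lambda=\ln p$ and $L=\ln(1/\lambda)$.

**Result 4.** *Fix any $T_h>T_c$, and let only $q$ vary during the cycle of the fixed-$p$ oscillator. As $p\to1^+$,*

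$$\sup_{\omega,q_A,q_C}W=\big[1+o(1)\big](T_h-T_c)\ln\frac1{\ln p}. \tag{20}$$

*Every family of engines with this asymptotic work has $\eta\to\eta_{\rm Carnot}$.*

*Proof.* The coefficient of $p^n-1$ in Eq. (3) lies between $1/2$ and $1/(1-q)$. In particular, the gaps of $\omega\varepsilon_n$ exceed those of the auxiliary spectrum $\frac\omega2(p^n-1)$. The latter has increasing gaps, so its heat capacity is below one and its mean energy is below $T$. By the comparison rule, every Gibbs state of Eq. (3) obeys

$$\omega\,\langle p^n-1\rangle\le2T. \tag{21}$$

*Construction.* Choose $0<\alpha<1<\beta$ with $\alpha T_h>\beta T_c$, and any $q_C\in(0,1)$. Define $q_A\in(q_C,1)$ and $\omega$ by

$$\omega\Delta(q_A)=\alpha T_hL,\qquad \omega\Delta(q_C)=\beta T_cL. \tag{22}$$

Neither $q_A$ nor $q_C$ depends on $p$.

On the hot side, every level $n\le1/(\lambda L)$ has $p^n-1=O(1/L)$, and hence $\omega\varepsilon_n/T_h\le\alpha L+O(1)$. Thus $Z_h$ is at least a constant times $e^{(1-\alpha)L}/L$, which diverges. For every fixed $q<1$, it follows that $\langle q^n\rangle_h\le1/[(1-q)Z_h]\to0$.

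On the cold side, fix $n_0$ and $\beta'$ with $\beta(1-q_C^{n_0})>\beta'>1$. For $p$ close to one, all levels $n\ge n_0$ satisfy $\omega\varepsilon_n/T_c\ge\beta'L+\lambda n$. Their total Boltzmann weight is at most $e^{(1-\beta')L}\to0$. The finitely many other excited levels have diverging energies. Hence $P^c_0\to1$ and $\langle q^n\rangle_c\to1$.

By Eq. (21), the second term of Eq. (3) contributes only $O(1)$ to either heat. The first term then gives

$$\frac{Q_{\rm in}}L\to\alpha T_h,\qquad \frac{Q_{\rm out}}L\to\beta T_c,\qquad \eta\to1-\frac{\beta T_c}{\alpha T_h}. \tag{23}$$

Since $\alpha$ and $\beta$ can be arbitrarily close to one, this proves the lower bound in Eq. (20).

*Optimality.* Let $p\le2$, let $\omega,q_A,q_C$ be arbitrary, and put $\Lambda=\ln(1+2T_h/\omega)$. Jensen's inequality and Eq. (21) give $\langle n\rangle_h\le\Lambda/\lambda$. The geometric distribution maximizes the entropy at given mean, so

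$$S_h\le1+\ln(1+\langle n\rangle_h)\le1+L+\ln(1+\Lambda).$$

Also $[n]\le2^n-1$, so $\varepsilon_n\le\frac32(2^n-1)$. All levels $n\le\Lambda$ therefore have $\omega\varepsilon_n\le3T_h$, and there are at least $(1+\Lambda)/2$ of them. Hence

$$S_c\ge\ln Z_c\ge\ln(1+\Lambda)-\ln2-3R .$$

The hot Gibbs state minimizes the free energy, which gives $Q_{\rm in}\le T_h(S_h-S_c)$. Together with Eq. (5), we obtain

$$Q_{\rm in}\le T_h(L+2+3R),\qquad W\le(T_h-T_c)(L+2+3R). \tag{24}$$

The second inequality completes Eq. (20). If $W/L\to T_h-T_c$, the first gives $\liminf\eta\ge\eta_{\rm Carnot}$, and Eq. (5) gives the reverse bound. $\blacksquare$

## V. DISCUSSION

Result 1 replaces the numerical search for the positive-work domain in Ref. [4] by a description valid for all parameters. It also corrects the reported behavior at the edge of that domain. A two-level approximation gives $\eta=1-k_C/k_A$, which equals the Carnot value at $q_0$ and accounts for the trend seen at low temperatures. In the full spectrum, the higher levels stop the engine earlier, at $q_W>q_0$, while heat is still flowing. The efficiency then falls to zero. By Eq. (7), the same levels violate the majorization assumption of Ref. [11].

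Result 2 extends the optimization of Ref. [4] to all three parameters. The symmetric engine never delivers more than $0.2785\,T_h$ per cycle. For $T_h/T_c\ge50$, its best performance is approached under extreme deformation, where it behaves as a single fermionic mode. Near equal temperatures, the continuum limit in Eq. (14) does better. That limit is a classical nonlinear oscillator of the type discussed by Man'ko et al. [17], so work extraction by changing $q$ also has a classical counterpart. We do not claim that 50 is the smallest threshold for Eq. (12), and the exact optimum at moderate temperature ratios remains open.

The bound in Result 3 is the known performance curve of the classical harmonic Otto engine [18], and the essential input is the inequality of Ref. [16]. Reference [4] observed in examples that a constant deformation lowers the work of a frequency-driven cycle. Result 3 shows that no combination of symmetric deformation and frequency control improves on the harmonic curve.

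The mechanism of Result 4, a large group of excited levels yielding work proportional to the logarithm of their number, is that of Refs. [12,13]. Our contribution is to show that one deformed oscillator realizes it by varying $q$ alone, and to prove the matching upper bound. The divergence is only logarithmic, so large work requires $p$ very close to one. All our results concern work per cycle with complete thermalization. We make no claim about power or about an experimental realization of Eq. (3).

## VI. CONCLUSION

An Otto engine driven only by symmetric $q$-deformation operates in a single window and has zero efficiency at its edges. For temperature ratios of at least 50, the supremum of its work is exactly that of a two-level engine. Adding frequency control cannot take it beyond the harmonic work–efficiency curve.

These limits follow from the constraint $p=1/q$. When $p$ is held fixed near one, varying $q$ alone yields arbitrarily large work per cycle, at an efficiency arbitrarily close to the Carnot value, between any two given bath temperatures.
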